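\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fl}{Fl}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=(S\arabic*),wide,itemsep=3pt}

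\title[Approximation of $\A$-free vector fields]{Approximation of $\A$-free vector fields vanishing on arbitrary closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a homogeneous differential operator on $\R^n$ with constant coefficients and constant rank over $\mathbb C$. We determine when, in every bounded open set $\Omega$, each $\A$-free field in $W^{m,p}_0(\Omega)$ is a limit of smooth $\A$-free fields compactly supported in $\Omega$. For $p>n$, and in $C^m$, this happens exactly when $\A$ decouples into divergences, curls and trivial constraints, with curls allowed only if $m\ge n-1$. In $W^{1,2}$ it fails unless $\A$ decouples into divergences and trivial constraints. If a fixed loss of derivatives is permitted, the property is equivalent to the vanishing of certain $\Ext$ modules. It then always holds for $n\le3$, and it fails for closed $2$-forms in $\R^4$, even for smooth forms and convergence in distributions. In the plane no rank assumption is needed.

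\vspace{4pt}
\noindent\textsc{Keywords:} Sobolev spaces, spectral synthesis, $\A$-free fields, differential forms, Stokes equation, Sard.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open, and let $W^{m,p}_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W^{m,p}(\R^n)$. For $1<p<\infty$, Hedberg's theorem \cite[Theorem 9.1.3]{AdH} identifies this space with the Sobolev functions whose derivatives of order less than $m$ vanish quasi-everywhere on $\Omega^c$. For $p=\infty$, a cutoff argument identifies it with the $C^m$ functions whose derivatives of order at most $m$ vanish on $\Omega^c$. Neither statement asks anything of $\partial\Omega$.

The theory of viscous fluids needs the same approximation under the constraint $\divr u=0$, because it decides whether the two usual notions of weak solution agree. Heywood \cite{Hey} and Ladyzhenskaya \& Solonnikov \cite{LS} found unbounded domains where it fails. In bounded Lipschitz domains it follows from Bogovski\u{\i}'s solution of the divergence equation \cite{Bog}. See \cite[Chapter III]{Gal} for the history and \cite{KGM} for recent work on smooth unbounded domains. \v{S}ver\'ak \cite{Sve} treated planar domains whose complement has finitely many components.

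The closest predecessor of this paper is the work of Del Nin and Wu \cite{DW}, also in the plane. They proved divergence-free approximation in $C^m$ and in H\"older spaces for all bounded open sets. In $W^{m,p}$ they proved it for $p>2$ under a condition slightly weaker than $|\partial\Omega|=0$, and for $p\le2$ under Ahlfors regularity assumptions.

\subsection*{General differential constraints}
The same question arises for magnetic fields, stresses, strains and closed forms. Let $\A=\A(\partial)$ be a matrix of real constant-coefficient operators acting on $\R^N$-valued fields, with each row homogeneous. A \emph{test solution} in $\Omega$ is a field $u\in C_c^\infty(\Omega;\R^N)$ with $\A u=0$. Define
\begin{align*}
W^{m,p}_{0,\A}(\Omega)&:=\text{the $W^{m,p}$-closure of the test solutions in }\Omega,\\
\tilde W^{m,p}_{0,\A}(\Omega)&:=\{u\in W^{m,p}_0(\Omega;\R^N):\ \A u=0\text{ in }\mathcal D'(\R^n)\}.
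\end{align*}
We say that $\A$ has the \emph{$W^{m,p}$ approximation property} if these spaces coincide for every bounded open $\Omega\subset\R^n$. Throughout the paper we assume:
\begin{equation}\tag{R}\label{R}
n=2,\quad\text{or}\quad \operatorname{rank}\A(\zeta)\text{ is constant for }\zeta\in\mathbb C^n\setminus\{0\}.
\end{equation}
This covers the exterior derivative, the divergence and the curl of symmetric matrix fields, and the Saint-Venant operator. Such complexes have been studied extensively on Lipschitz domains, see for instance \cite{ArH,Lic}. We know of no earlier classification of the constraints that admit approximation on arbitrary open sets.

\subsection{Main results}
\subsubsection*{The Sobolev case}

\begin{definition}
The operator $\A$ is \emph{elementary} if, after an invertible linear change of the components of $u$, its compactly supported solutions are those of a decoupled system made of blocks of four kinds: an $\R^n$-valued field with $\divr w=0$, an $\R^n$-valued field with $\curl w=0$, an unconstrained scalar, and a scalar that vanishes.
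\end{definition}

\begin{theorem}[Classification in $W^{m,p}$]\label{thm:main}
Let $\A$ satisfy \eqref{R}, let $m\ge1$ and $n<p\le\infty$. Then $\A$ has the $W^{m,p}$ approximation property if and only if it is elementary and, in case $m<n-1$, can be written without curl blocks.

If $n=2$ or $m\le n-2$, in particular if $m=1$, the ``only if'' part holds for all $1<p\le\infty$.
\end{theorem}

The ``if'' part is the short one. For $n=2$ it removes the hypothesis on $\partial\Omega$ from \cite[Theorem 1.1]{DW}. The main content is the converse: the results of \cite{DW} have no analogue for any other constraint. For example, approximation fails for symmetric divergence-free stress fields in every dimension, including the plane, however large $m$ is.

\subsubsection*{The smooth case}
Many more operators qualify if we allow a loss of derivatives. Let $R=\R[\xi_1,\dots,\xi_n]$. Let $M$ be the quotient of $R^N$ by the rows of $\A(\xi)$, taken modulo its torsion submodule. Call a smooth field \emph{flat} on a set if all its derivatives vanish there.

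\begin{theorem}[Classification in $C^\infty$]\label{thm:smooth}
For $\A$ satisfying \eqref{R}, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Ext^j_R(M,R)=0$ for $2\le j\le n-2$.
\item There is $L=L(\A)$ such that $\tilde W^{m+L,p}_{0,\A}(\Omega)\subset W^{m,p}_{0,\A}(\Omega)$ for all $m\ge0$, all $1\le p\le\infty$ and all bounded open $\Omega$.
\item For every bounded open $\Omega$, each smooth $\A$-free field that is flat on $\Omega^c$ is a $C^\infty$ limit of test solutions in $\Omega$.
\item The same as (iii), with convergence in distributions.
\end{enumerate}
\end{theorem}

Condition (i) is empty when $n\le3$. In any dimension it holds if $\A(\zeta)$ is surjective for all complex $\zeta\ne0$, as it is for stress fields. For the de Rham complex the two theorems take the following form.

\begin{corollary}[Closed forms]\label{cor:forms}
Let $1\le k\le n-1$, $m\ge1$ and $n<p\le\infty$. The exterior derivative on $k$-forms has the $W^{m,p}$ approximation property if and only if $k=n-1$, or $k=1$ and $m\ge n-1$. If $2\le k\le n-2$, there are a bounded open $\Omega$ and a smooth closed $k$-form, flat on $\Omega^c$, that is not a distributional limit of closed forms in $C_c^\infty(\Omega)$.
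\end{corollary}

\begin{remark}[Scope]
For $p\le n$ we prove positive results only with the loss of derivatives in Theorem \ref{thm:smooth}(ii), so we do not obtain a full classification in that range. For $n\ge3$ we do not treat operators whose rank is constant only over $\R$.
\end{remark}

\subsection{Connection to the Stokes operator}
Replacing the divergence by $\A$ in the Stokes equation gives the system $-\Delta u+\A^*\pi=0$, $\A u=0$. A weak solution with zero boundary values is a field $u\in\tilde W^{1,2}_{0,\A}(\Omega)$ such that $\int\nabla u:\nabla v=0$ for all test solutions $v$. These fields form the orthogonal complement of $W^{1,2}_{0,\A}(\Omega)$ in $\tilde W^{1,2}_{0,\A}(\Omega)$ for the Dirichlet inner product. Theorem \ref{thm:main} with $m=1$ therefore gives the following.

\begin{corollary}
Let $\A$ satisfy \eqref{R}. Unless $\A$ is elementary and can be written without curl blocks, there is a bounded open set in which this system has a nonzero weak solution with zero boundary values.
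\end{corollary}

\subsection{The main challenge and our approach}
Cutting off an $\A$-free field near $\partial\Omega$ creates a small error, which must be corrected inside $\Omega$. For the divergence and the curl, the correction can be made without increasing any flux or any oscillation. For the divergence we decompose the flux into cycles, a classical discrete form of Smirnov's theorem \cite{Smi}. For the curl we use the monotone compression of Del Nin and Wu \cite{DW}. We apply it to values on Whitney cubes, which makes trace theorems unnecessary.

For every other constraint we build a domain that amplifies errors exponentially. In intermediate degrees the amplifier is topological, a chain of gluings of degree two. Its finite counterpart, the loss of total unimodularity of boundary matrices, is discussed in \cite{DHK}. When the fields carry a conserved quantity such as torque, whose value depends on a base point, the amplifier is a chain of levers with very small hinges. Exponentially decaying self-stresses of this kind are familiar in mechanics \cite{KL}. The threshold $m\ge n-1$ comes from Whitney's counterexample to Sard's theorem \cite{Whi}, which \cite{DW} used in the plane.

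Commutative algebra shows that these obstructions exhaust all cases. We use the description of constraints by modules as in \cite{HNR}, and a Koszul version of the Bernstein--Gelfand--Gelfand construction, for which see \cite{ArH}.

\subsection{Outline of the paper}
Section \ref{sec:pre} collects the analytic and algebraic tools. Section \ref{sec:pos} treats the divergence and the curl. Section \ref{sec:tour} gives the counterexample for forms, which shows the amplification mechanism in its simplest setting. Section \ref{sec:lever} contains the remaining counterexamples. The main results are proved in Section \ref{sec:proof}.

\subsection{Notation}
We write $\lesssim$ for inequality up to a constant depending only on the data fixed in the proof, and $\sim$ when both $\lesssim$ and $\gtrsim$ hold. The conjugate exponent of $p$ is $p'$. We put $\mm=(\xi_1,\dots,\xi_n)\subset R$ and let $\xi_l$ act on distributions as $\partial_l$. The dual of an $R$-module $M$ is $M^*$. We use \cite{Eis} for standard facts about graded modules.

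\section{Preliminary tools and notation}\label{sec:pre}

\subsection{Whitney decomposition, jets and extension}
Fix a Whitney decomposition of $\Omega$ into dyadic cubes $Q$ of side $\ell(Q)\sim\dist(Q,\Omega^c)$, as in \cite[Chapter VI]{Ste}. Fix also a smooth partition of unity $\varphi_Q$, supported in the interior of $Q^*=\frac98Q$, with $|\nabla^j\varphi_Q|\lesssim\ell(Q)^{-j}$. Let $\mathcal N(Q)$ be the set of cubes touching $Q$, including $Q$.

Let $n<q\le p\le\infty$ and $u\in W^{m,p}_0(\Omega)$. If a cube $Q_0$ meets $\Omega^c$, Morrey's inequality and Taylor's formula give
\begin{equation}\label{eq:morrey}
\sup_{Q_0}|\nabla^ju|\lesssim\ell(Q_0)^{m-j-n/q}\|\nabla^mu\|_{L^q(Q_0)},\qquad j<m.
\end{equation}
Take $q<p$ and apply the maximal theorem, or use the uniform continuity of $\nabla^mu$ if $p=\infty$. This gives the Hardy inequality in the form
\begin{equation}\label{eq:hardy}
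a_Q:=\sum_{j\le m}\ell(Q)^{j-m}\|\nabla^ju\|_{L^p(Q^*)},\qquad (a_Q)_Q\in\ell^p\quad(\text{$c_0$ if }p=\infty).
\end{equation}

We use Whitney's extension theorem in the following form.

\begin{theorem}[Whitney extension]\label{thm:whitney}
Let $K\subset\R^n$ be compact and $s\ge0$ an integer. Let $(P_x)_{x\in K}$ be functions bounded in $C^{s+1}$ on a fixed neighborhood of $K$. Suppose that $\partial^\alpha(P_x-P_y)(x)=o(|x-y|^{s-|\alpha|})$ for $|\alpha|\le s$, uniformly as $|x-y|\to0$. Then some $v\in C^s_c(\R^n)$ has the same $s$-jet as $P_x$ at every $x\in K$.
\end{theorem}

\subsection{The module of a constraint}
The module $M$ is graded, torsion-free and generated in degree zero. A compactly supported distribution annihilated by a nonzero constant-coefficient operator is zero. Hence each $f\in M$ defines an operator $u\mapsto f(\partial)u$ on compactly supported $\A$-free fields, and we may replace $\A$ by any presentation of $M$ as a quotient of $R^N$.

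By \eqref{R}, $M$ is locally free away from $\mm$. For $n=2$ this is because torsion-free modules are free in codimension one. Consequently the graded modules
\[
E^j:=\Ext^j_R(M,R)\quad(j\ge1),\qquad H:=M^{**}/M
\]
are finite-dimensional over $\R$.

Dualize a finite graded free resolution of $M$ that starts with $R^N$, and attach on the left a finite graded free resolution of $M^*$. The result is a bounded complex of free modules
\[
C:\qquad\cdots\to C^{-2}\to C^{-1}\xrightarrow{\ \B\ }C^0=R^N\xrightarrow{\ \A\ }C^1\to\cdots
\]
whose cohomology is $E^j$ in positions $j\ge1$ and zero elsewhere.

\begin{lemma}[Reduction to forms]\label{lem:bgg}
There are differential operators $\Phi,\Psi,h,h'$ with polynomial coefficients with the following properties. The operator $\Phi$ maps $\R^N$-valued fields to forms with values in $\bigoplus_{j\ge1}\Lambda^{n-j}\otimes E^j$, and $\Psi$ maps in the opposite direction. For compactly supported $u$ and $\omega$,
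\begin{align*}
\A u=0\ &\Longrightarrow\ d\Phi u=0\ \text{ and }\ u=\Psi\Phi u+\B hu,\\
d\omega=0\ &\Longrightarrow\ \A\Psi\omega=0\ \text{ and }\ \omega=\Phi\Psi\omega+dh'\omega.
\end{align*}
Moreover, every compactly supported $\A$-free field is $\B v$ for some compactly supported $v$.
\end{lemma}

\begin{proof}
For large $D$, the subcomplex $C_{\ge D}$ of elements of degree at least $D$ is acyclic. Thus $C$ is quasi-isomorphic to $Y=C/C_{\ge D}$, a complex of finite-dimensional $R$-modules. Multiplication by the $\xi_l$ defines commuting nilpotent endomorphisms $X_l$ of $Y$, which commute with its differential $d_Y$.

The Koszul complex $R\otimes\Lambda^\bullet\otimes Y^j$ with differential $\sum_l(\xi_l-X_l)\,dx_l\wedge$ is a free resolution of $Y^j$, ending at $\Lambda^n$. Let $\mathcal K$ be the total complex, with $\Lambda^k\otimes Y^j$ in position $k+j-n$. Both $C$ and $\mathcal K$ are bounded complexes of free modules quasi-isomorphic to $Y$. They are therefore homotopy equivalent, through matrices of polynomials.

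Now replace $\xi$ by $\partial$. The differential of $\mathcal K$ becomes
\[
d-\sum_lX_l\,dx_l\wedge\ \pm\,d_Y=e^{x\cdot X}(d\pm d_Y)e^{-x\cdot X},
\]
and $e^{\pm x\cdot X}$ are polynomials in $x$. As a complex of vector spaces, $Y$ is homotopy equivalent to $\bigoplus E^j$ with zero differential. Composing these equivalences, we find that $C$ is homotopy equivalent, through differential operators, to the de Rham complex with coefficients in $\bigoplus E^j$. In position zero this gives the two implications.

The forms in position zero have degree less than $n$. So $\Phi u=d\alpha$ with $\alpha$ compactly supported, and $\Psi d\alpha$ lies in the range of $\B$ because $\Psi$ is part of a chain map.
\end{proof}

\subsection{Potentials}\label{ss:pot}
Put $F=(C^{-1})^*$. Then $M\subset M^{**}\subset F$, and $F/M^{**}$ is torsion-free because it embeds in $(C^{-2})^*$. Let $k_l\ge0$ be the order of the $l$-th column of $\B$,  so that the $l$-th generator of $F$ has degree $-k_l$. An element $f\in F$ acts on potentials $v$, and for $f\in M$ this agrees with its action on $u=\B v$. If $v_l\in C^{m+k_l}$ for all $l$, then $\B v\in C^m$.

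Let $a$ be the largest degree in which $H$ is nonzero, with $a=-\infty$ if $H=0$. If $H\neq0$ then
\begin{equation}\label{eq:a}
a\ge-1,
\end{equation}
because $M$ has nonzero elements of degree $a+1$.

For homogeneous $\phi\in M^{**}$ and $u=\B v$ with $v$ compactly supported, set $\phi[u]:=\phi(\partial)v$. If $|\alpha|+\deg\phi>a$, then $\xi^\alpha\phi\in M$ and
\begin{equation}\label{eq:lift}
\partial^\alpha\phi[u]=(\xi^\alpha\phi)(\partial)u.
\end{equation}
Together with compact support, this determines $\phi[u]$ in terms of $u$. It also gives the following two facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $u$ is a test solution in $\Omega$, then near each connected subset of $\Omega^c$ the function $\phi[u]$ is a polynomial of degree at most $a-\deg\phi$.
\item\label{P2} If $m>a$, $m\ge\deg\phi$ and $u$ is supported in $\overline\Omega$, then $\|\phi[u]\|_{W^{m-\deg\phi,p}}\lesssim\|u\|_{W^{m,p}}$.
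\end{enumerate}

Finally, let $\lambda$ be a linear functional on $F$ that vanishes on $M$ and in all degrees except $j$. The formula $(f(\partial)P^\lambda)(0)=\lambda(f)$ defines a vector of polynomials $P^\lambda$ such that
\begin{equation}\label{eq:P}
\B P^\lambda=0,\qquad P^\lambda_l\text{ is homogeneous of degree }j+k_l.
\end{equation}

\section{Approximation for the divergence and the curl}\label{sec:pos}

\begin{proposition}\label{prop:pos}
Let $n<p\le\infty$. The divergence has the $W^{m,p}$ approximation property for $m\ge1$, and the curl has it for $m\ge n-1$.
\end{proposition}

Let $u$ be the given field and let $a_Q$ be as in \eqref{eq:hardy}. Mollification preserves the constraint. By dominated convergence it therefore suffices to find constrained fields $u^\nu\in W^{m,p}_0(\Omega)$ with compact support in $\Omega$ such that, for each Whitney cube $Q$,
\begin{equation}\label{eq:goal}
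u^\nu\to u\ \text{ in }W^{m,p}(Q),\qquad\|u^\nu\|_{W^{m,p}(Q)}\lesssim\sum_{Q'\in\mathcal N(Q)}a_{Q'}.
\end{equation}

\begin{proof}[Proof for the divergence]\leavevmode
\begin{steps}
\item \emph{Fluxes.} For touching cubes set
\[
g_{QQ'}=u\cdot(\varphi_{Q'}\nabla\varphi_Q-\varphi_Q\nabla\varphi_{Q'}),\qquad f_{QQ'}=\int g_{QQ'}.
\]
Both are antisymmetric in $Q,Q'$, and $\sum_{Q'}g_{QQ'}=\divr(\varphi_Qu)$. Hence $\sum_{Q'}f_{QQ'}=0$, that is, $f$ is a \emph{circulation} on the graph of Whitney cubes. Moreover
\[
|f_{QQ'}|\lesssim\ell(Q)^{m-1+n/p'}a_Q,\qquad\sum|f_{QQ'}|\lesssim\int_\Omega\frac{|u|}{\dist(x,\Omega^c)}<\infty.
\]

\item \emph{Decomposition.} Consider a box with sides comparable to $\ell$ and a compactly supported $g$ on it with zero integral. Successive integration in the coordinate directions solves $\divr z=g$, linearly in $g$ and with compact support in the box, with
\[
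\sum_{j\le m}\ell^j\|\nabla^jz\|_p\lesssim\ell\sum_{j\le m}\ell^j\|\nabla^jg\|_p.
\]
Choose bumps $b_{QQ'}=b_{Q'Q}$ of integral one adapted to $Q^*\cap Q'^*$. In that box solve $\divr z_{QQ'}=g_{QQ'}-f_{QQ'}b_{QQ'}$, with $z_{Q'Q}=-z_{QQ'}$. For any circulation $f'$, solve $\divr U_Q(f')=\sum_{Q'}f'_{QQ'}b_{QQ'}$ in $Q^*$. By antisymmetry, $U(f'):=\sum_QU_Q(f')$ is divergence-free in $\Omega$. The fields
\[
u_Q:=\varphi_Qu-U_Q(f)-\sum_{Q'}z_{QQ'}
\]
are divergence-free and supported in $Q^*$, and $u=U(f)+\sum_Qu_Q$. The $W^{m,p}$ norms of $u_Q$, and of $U_Q(f')$ when $|f'|\le|f|$, are $\lesssim a_Q$.

\item \emph{Cycles.} Keep only the edges with $f\neq0$, oriented so that $f>0$. Let $\mathcal C$ be the pointwise closure of the set of finitely supported circulations $g$ with $0\le g\le f$. Since $f$ is summable, $\mathcal C$ is compact in $\ell^1$. Choose $g\in\mathcal C$ with maximal sum. We claim that $g=f$.

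Otherwise $r=f-g$ is positive on some edge from $Q$ to $Q'$. Let $S$ be the set of vertices reachable from $Q'$ along edges with $r>0$. No such edge leaves $S$. Since $r$ is a summable circulation, no such edge enters $S$ either, so $Q\in S$. Thus $r$ is positive on a finite directed cycle. Adding a small multiple of this cycle to $g$ gives an element of $\mathcal C$ with a larger sum, a contradiction.

\item \emph{Conclusion.} Take finitely supported circulations $f^\nu\to f$ with $|f^\nu|\le|f|$. Then $u^\nu=U(f^\nu)+\sum_{\ell(Q)>1/\nu}u_Q$ satisfies \eqref{eq:goal}.\qedhere
\end{steps}
\end{proof}

\begin{proof}[Proof for the curl]\leavevmode
\begin{steps}
\item \emph{Potential and Sard.} Write $u=\nabla\phi$, where $\phi$ is $C^1$ and constant outside a ball $B\supset\overline\Omega$. We claim that the compact set $Z=\phi(\Omega^c)$ is null. Cover $\overline B\setminus\Omega$ by those cubes of a grid of side $\delta$ that meet it, and call their union $K_\delta$. By \eqref{eq:morrey} and H\"older's inequality, the oscillations of $\phi$ on these cubes add up to at most
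\[
C\delta^{m+1-n}\|\nabla^mu\|_{L^p(K_\delta)}.
\]
This tends to zero, because $m+1\ge n$ and $\nabla^mu=0$ a.e.\ on $\Omega^c$ (everywhere, with $\nabla^mu$ continuous, if $p=\infty$).

\item \emph{Monotone compression.} Let $Z_\nu$ be the open $1/\nu$-neighborhood of $Z$ and $\eta_\nu(t)=\int_0^t\mathbf 1_{\R\setminus Z_\nu}$. Then $\eta_\nu$ is $1$-Lipschitz and $\eta_\nu(t)\to t$. Let $\phi_Q$ be the value of $\phi$ at the center of $Q$. Define $\phi^\nu=\eta_\nu\circ\phi$ on $\Omega^c$ and
\[
\phi^\nu=\sum_Q\varphi_Q\,\eta_\nu(\phi_Q)+\sum_{\ell(Q)>1/\nu}\varphi_Q\,(\phi-\phi_Q)\quad\text{in }\Omega.
\]
Near a point $x\in\Omega^c$ only small cubes contribute, and their values $\phi_Q$ lie in the component of $Z_\nu$ containing $\phi(x)$. So $\phi^\nu$ is constant near $x$, and $u^\nu=\nabla\phi^\nu$ has compact support in $\Omega$.

\item \emph{Conclusion.} The convergence in \eqref{eq:goal} is clear. For the bound, subtract the constant $\eta_\nu(\phi_Q)$ from $\phi^\nu$ on $Q$. Then use $|\eta_\nu(\phi_{Q'})-\eta_\nu(\phi_Q)|\le|\phi_{Q'}-\phi_Q|$ and Morrey's estimate $\operatorname{osc}_{Q'^*}\phi\lesssim\ell(Q')^{m+1-n/p}a_{Q'}$.\qedhere
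\end{steps}
\end{proof}

\section{A quick tour of the main idea: forms of intermediate degree}\label{sec:tour}

\begin{proposition}\label{prop:tel}
Let $2\le k\le n-2$. There are a bounded open set $\Omega\subset\R^n$, a smooth closed $k$-form $\omega$ that is flat on $\Omega^c$, and a linear functional $\Lambda$, continuous for convergence in distributions, such that $\Lambda(\omega)\neq0$ and $\Lambda$ vanishes on all closed forms in $C_c^\infty(\Omega)$.
\end{proposition}

\begin{proof}
We first take $k=2$, $n=4$, and work on $\T^2\times\R^2$ with coordinates $(\theta_1,\theta_2,s,y)$, where $\T=\R/\mathbb Z$. Indices of $\theta$, and of the corresponding basis $e_1,e_2$ of $H_1(\T^2)$, are read modulo $2$.
\begin{steps}
\item \emph{The set.} Let $\Sigma$ be the union over $i\ge1$ of the tori and cylinders
\begin{gather*}
T_i=\T^2\times\{(i,0)\},\qquad V_i=\{\theta_i=0\}\times\{i\}\times[0,2],\\
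S_i=\{\theta_{i+1}=2\theta_i\}\times[i,i+1]\times\{0\}.
\end{gather*}

\item \emph{The form.} Choose $\alpha\in C_c^\infty(-\frac34,\frac34)$ with $\alpha=1$ on $[-\frac14,\frac14]$ and $\alpha(s)+\alpha(s-1)=1$ on $[0,1]$. Put $f_i=\alpha(s-i)\alpha(y)$ and $\psi_0=\sum_i2^{-i}f_i\,d\theta_i$. Then
\[
d\psi_0=\begin{cases}0&\text{near }T_i,\\ 2^{-i}df_i\wedge d\theta_i&\text{near }V_i,\\ 2^{-i-1}df_i\wedge d(2\theta_i-\theta_{i+1})&\text{near }S_i.\end{cases}
\]
Take $g\in C^\infty(\T)$ with $g(\theta)=\theta$ near $0$, and $\chi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$. The form
\[
\psi=\psi_0+\sum_i2^{-i}\Big(\chi(s-i)\,g(\theta_i)+\tfrac12\mathbf 1_{\{s>i\}}\,\chi(y)\,g(2\theta_i-\theta_{i+1})\Big)df_i
\]
is smooth, because $\chi(y)\,df_i$ vanishes near $s=i$. The first correction cancels $d\psi_0$ near $V_i$, the second cancels it near $S_i$, and each vanishes near the rest of $\Sigma$. So $\omega=d\psi$ vanishes on the $2\delta$-neighborhood of $\Sigma$ for some small $\delta>0$. It is supported in $\{s\ge\frac14,\ |y|\le\frac34\}$, and each of its derivatives is $O(2^{-s})$. Let $U$ be $\T^2\times(0,\infty)\times(-1,1)$ minus the closed $\delta$-neighborhood of $\Sigma$.

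\item \emph{The obstruction.} Let $\omega'\in C_c^\infty(U)$ be closed. For a loop $\gamma\subset\T^2$ put
\[
I_i(\gamma)=\int_{\gamma\times\{i\}\times[-2,0]}\omega'.
\]
We apply Stokes' theorem three times. First, since $\omega'=0$ on $T_i$, the number $I_i(\gamma)$ depends linearly on the homology class of $\gamma$. Second, the integral over $\gamma\times\{i\}\times[-2,2]$ is zero, as we see by sliding this cylinder to $s=-1$. Since $\omega'=0$ on $V_i$, it follows that $I_i(e_{i+1})=0$. Third, since $\omega'=0$ on $S_i$, the functionals $I_i$ and $I_{i+1}$ agree on $e_i+2e_{i+1}$. Therefore
\[
I_i(e_i)=2\,I_{i+1}(e_{i+1}).
\]
These numbers vanish for large $i$, so $I_1(e_1)=0$. For $\omega$, the corresponding integral is $\pm\frac12$.

Both conclusions persist if all chains are translated by a small element of $\T^2\times\R^2$. Averaging $I_1(e_1)$ over such translations with a smooth weight gives a functional $\Lambda$, which is integration against a smooth compactly supported form.

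\item \emph{Compactification.} On $\{s>-2\}$ replace $s$ by $1/(2+s)$. Then $U$ becomes relatively compact in $\T^2\times\R^2$. By its exponential decay, $\omega$ extends by zero to a smooth closed form that is flat outside $U$. Polar coordinates identify $\T^2\times\R^2$ with $(\R^2\setminus\{0\})^2\subset\R^4$.

\item \emph{Other degrees and dimensions.} The manifold $\R^4\times\R^{k-2}\times\mathbb S^{n-k-2}$ is diffeomorphic to an open subset of $\R^n$. Let $\sigma$ be a top-degree form of integral one, compactly supported in a ball $B\subset\R^{k-2}$. Take the set $U\times B\times\mathbb S^{n-k-2}$ and the form $\omega\wedge\sigma$. For the functional, restrict to a slice over a point of the sphere, integrate over $\R^{k-2}$, apply $\Lambda$, and average over the sphere. The first two operations send closed test forms to closed test forms in $U$.\qedhere
\end{steps}
\end{proof}

\section{Whitney arcs and levers}\label{sec:lever}

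\subsection{Whitney arcs}

\begin{proposition}\label{prop:arc}
If $H\neq0$ and $m-a\le n-1$, the $W^{m,p}$ approximation property fails for every $1\le p\le\infty$.
\end{proposition}

\begin{proof}
Take $\phi\in M^{**}\setminus M$ of degree $a$. Let $P=P^\lambda$ be as in \eqref{eq:P}, with $j=a$ and $\lambda(\phi)=1$, so that $\phi(\partial)P=1$. Fix $\sigma\in(n-1,n)$. By Assouad's construction of generalized von Koch curves \cite[\S4]{Ass}, there is $g:[0,1]\to\R^n$ with $|g(s)-g(t)|^\sigma\sim|s-t|$. Set
\[
P_t(x)=\int_{[0,t]\cap[1/3,2/3]}P(x-g(s))\,ds.
\]
Then $\B P_t=0$. For $x=g(s)$ and $y=g(t)$, homogeneity gives
\[
|\partial^\alpha(P_s-P_t)_l(x)|\lesssim|x-y|^{\sigma+a+k_l-|\alpha|},
\]
and $\sigma+a>m$.

Let $K$ be the arc together with two small closed balls $B_0,B_1$ centered at its ends. Assign $P_t$ to $g(t)$, and $P_0,P_1$ to the points of $B_0,B_1$. This is consistent because $P_t$ does not depend on $t$ near the ends. Theorem \ref{thm:whitney} gives $v$ with $v_l\in C_c^{m+k_l}$ and these jets. The field $u=\B v\in C^m$ is $\A$-free and has zero $m$-jet on $K$. Hence $u\in\tilde W^{m,p}_{0,\A}(\Omega)$ for $\Omega=B\setminus K$, where $B$ is a large ball.

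The distribution $\phi[u]$ equals $0$ inside $B_0$ and $1/3$ inside $B_1$. For a test solution $u'$, the function $\phi[u']$ is constant near the connected set $K$, by \ref{P1}. Let $w$ be a test field in $\R^n$ whose divergence is the difference of two unit bumps inside $B_0$ and $B_1$. The functional $u'\mapsto\langle\nabla\phi[u'],w\rangle$ vanishes on test solutions but not on $u$. By \eqref{eq:lift}, it is continuous for convergence in distributions.
\end{proof}

\subsection{The lever}\label{ss:lever}
Fix an integer $d\ge1$, exponents $0<\kappa'<\kappa$, and a large constant $D$. Let $\tau_r=2+(r-1)/d$ for $1\le r\le d$, and $\Pi(\tau)=\prod_r(\tau-\tau_r)$. For a small $\eta>0$ and $i\ge1$ define
\[
t_{i,r}=4^{-i}\tau_r,\qquad s_i=4^{-i}(2-\eta),\qquad\beta=\frac{\Pi(2-\eta)}{\Pi(8-4\eta)},\qquad\psi_i(t)=\beta^i\,\Pi(4^it).
\]
Then $0<|\beta|\le2^d\eta$, the points $t_{i+1,r}$ lie between $s_{i+1}$ and $s_i$, and
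\begin{equation}\label{eq:joints}
\psi_i(t_{i,r})=0,\qquad\psi_i(s_i)=\psi_{i+1}(s_i).
\end{equation}
The size of the coefficients of $\psi_i$ is $\|\psi_i\|\lesssim(4^d|\beta|)^i$. Put $\eps_i=c\,|\beta|^{2i/(\kappa+\kappa')}$. We fix $\eta$ so small that $\eps_i\le c\,4^{-i}$ and
\begin{equation}\label{eq:sums}
\sum_i4^{Di}\|\psi_i\|\,\eps_i^{-\kappa'}<\infty,\qquad\sum_i|\beta|^{-i}\eps_i^{\kappa}<\infty.
\end{equation}
This is possible because $2\kappa'<\kappa+\kappa'<2\kappa$. After that we take $c>0$ small. Constants below may depend on $\eta$ and $c$, but never on $i$.

The first sum in \eqref{eq:sums} will make our fields regular. The second prevents their approximation, through the next lemma.

\begin{lemma}\label{lem:lever}
Let $(q_i)_{i\ge1}$ be polynomials of degree at most $d$, with $q_i=0$ for large $i$. If
\[
|(q_i-q_{i+1})(s_i)|+\sum_r|q_{i+1}(t_{i+1,r})|\le\delta\,\eps_i^\kappa\quad\text{for all }i,
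\]
then $|q_1(s_1)|\lesssim\delta$. In contrast, $\psi_1(s_1)\ne0$.
\end{lemma}

\begin{proof}
On polynomials of degree at most $d$, the functional $q\mapsto q(8-4\eta)-\beta^{-1}q(2-\eta)$ vanishes at $\Pi$. It therefore has the form $\sum_rc_rq(\tau_r)$. Applying this to $q(\tau)=q_{i+1}(4^{-i-1}\tau)$ gives
\[
q_i(s_i)=\beta^{-1}q_{i+1}(s_{i+1})+(q_i-q_{i+1})(s_i)+\sum_rc_r\,q_{i+1}(t_{i+1,r}).
\]
Iterate and use \eqref{eq:sums}.
\end{proof}

\subsection{Levers made of chambers}
Put $\tilde M=M$ if $n=2$, and $\tilde M=M^{**}$ if $n\ge3$. The module $E=\Ext^1_R(\tilde M,R)$ is finite-dimensional. For stress fields it is the space of forces and torques.

\begin{proposition}\label{prop:chambers}
Let $m\ge1$. Suppose that $\tilde M$ has projective dimension at most one, and that $a<m$ if $n\ge3$. If $\mm E\ne0$, the $W^{m,p}$ approximation property fails for every $1<p\le\infty$.
\end{proposition}

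\begin{proof}\leavevmode
\begin{steps}
\item \emph{Change of unknowns.} Take minimal homogeneous generators $\phi_l$ of $\tilde M$. Their degrees satisfy $a_l\le m-1$. Let $\tilde\A$ be a minimal matrix of relations between them. Set $\tilde u_l=\phi_l[u]$. This is a bijection between the compactly supported solutions of $\A u=0$ and those of $\tilde\A\tilde u=0$. Its inverse is the differential operator given by the inclusion $M\subset\tilde M$. For fields supported in a fixed ball we have, by \ref{P2} when $n\ge3$,
\[
\|\tilde u\|:=\sum_l\|\tilde u_l\|_{W^{m-a_l,p}}\sim\|u\|_{W^{m,p}}.
\]
If $u$ is a test solution in $\Omega$, then $\tilde u\in C_c^\infty(\Omega)$, provided that $n=2$ or $\Omega^c$ is connected. In the second case this follows from \ref{P1}.

\item \emph{Charges.} By the assumption on the projective dimension, $E$ is the cokernel of $\tilde\A(\xi)$. Let $z_i\in E$ be its generators, one for each row, so that $\tilde\A_{il}$ has order $-\deg z_i-a_l$. Let $X_j$ denote multiplication by $\xi_j$ on $E$. Define the \emph{charge} of a right-hand side $f$ by
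\[
\ch(f)=\sum_i\int f_i(x)\,e^{-x\cdot X}z_i\,dx\in E.
\]
On test functions in a connected open set $U$, the map $\ch$ is onto and its kernel is the range of $\tilde\A$. Indeed, the cokernel of $\tilde\A$ there is $E\otimes_RC_c^\infty(U)$. This is the space of $E$-valued test functions modulo the ranges of the operators $\partial_j-X_j=e^{x\cdot X}\partial_je^{-x\cdot X}$, and integration against $e^{-x\cdot X}$ identifies it with $E$.

For a Whitney cube $Q$ and $\mathsf c\in E$, choose $f_Q(\mathsf c)\in C_c^\infty(\operatorname{int}Q)$ of charge $\mathsf c$, linearly in $\mathsf c$. For Whitney cubes sharing part of a face, solve $\tilde\A w_{QQ'}(\mathsf c)=f_{Q'}(\mathsf c)-f_Q(\mathsf c)$ with support in the interior of $Q\cup Q'$. We obtain all these fields by translating and dilating finitely many models. Let $\ell=\ell(Q)\lesssim1$, and let a subscript $j$ denote the component of degree $j$. For any $y$ with $\dist(y,Q)\lesssim\ell$, scaling gives
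\begin{equation}\label{eq:w}
\|w_{QQ'}(\mathsf c)\|\lesssim\ell^{-m-n/p'}\sum_j\ell^{-j}\,\big|(e^{y\cdot X}\mathsf c)_j\big|.
\end{equation}
It also gives $\|f_Q(\mathsf c)\|_{L^1}\lesssim\ell^{-D}|\mathsf c|$ for cubes in a fixed ball, with $D$ depending only on $\A$.

\item \emph{The parameters.} After relabeling the coordinates, $X_1\ne0$. Let $d\ge1$ be maximal with $X_1^d\neq0$. Take a homogeneous $z$ with $X_1^dz\ne0$, and put $b=\deg X_1^dz$. Let $\lambda\in E^*$ vanish in degrees other than $b$ and satisfy $\lambda(X_1^dz)=1$.

The range of $\tilde\A(\xi)$ is generated in the degrees $-a_l>-m$. So $X_1$ is injective on $E$ in degrees below $-m$, and $b\ge-m$. We use the lever with
\[
\kappa=m+b+n/p'>0,\qquad\kappa'=\max(\kappa-1,\kappa/2).
\]
Identify a polynomial $\psi$ of degree at most $d$ with the unique $\mathsf c\in\operatorname{span}\{z,\dots,X_1^dz\}$ such that $\lambda(e^{tX_1}\mathsf c)=\psi(t)$. Then
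\begin{equation}\label{eq:drop}
\psi(t)=0\ \Longrightarrow\ e^{tX_1}\mathsf c\text{ has components only in degrees at most }b-1.
\end{equation}

\item \emph{The domain.} From the box $(0,1)\times(-1,1)^{n-1}$ remove the floor $\{x_2=0\}$ and the walls $\{x_1=t_{i,r},\ x_2>0\}$ for $i\ge2$. The remaining chambers are a basement and a row of rooms above it. Now make the following openings:
\begin{itemize}
\item a \emph{door} in the wall at $t_{i,r}$, the half-disc of radius $\eps_i$ centered at $t_{i,r}e_1$;
\item a \emph{drain} in the floor for each $i\ge1$, the disc of radius $\eps_i$ centered at $s_ie_1$;
\item an \emph{entrance} in the floor of the first room, the disc of radius $\eps_1$ centered at $\frac34e_1$.
\end{itemize}
Call the resulting domain $\Omega$. Its complement is connected if $n\ge3$. Write $x_O=t_Oe_1$ and $\eps_O$ for the center and radius of an opening $O$. Orient the entrance upward, the drains downward, and the doors toward the origin.

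\item \emph{The field.} Assign the charge $\mathsf c_O=\psi_1$ to the entrance, $\psi_i$ to the doors at $t_{i,r}$, and $\psi_i-\psi_{i+1}$ to the $i$-th drain. The charges balance in each room. By \eqref{eq:joints}, we have $\mathsf c_O(t_O)=0$ at each door and each drain.

In each chamber fix a Whitney cube whose side and distance from the $x_1$-axis are comparable to the width of the chamber. For each opening $O$, join the cubes of the two adjacent chambers through $O$ by a chain of distinct Whitney cubes with
\[
\ell(Q)\gtrsim\eps_O+\dist(Q,x_O).
\]
Such chains exist, with constants independent of $c$, because the chambers are boxes. Each has boundedly many cubes of each size. For small $c$, it avoids the balls $B(x_{O'},2\eps_{O'})$ with $O'\ne O$. Let $w_O$ be the sum of the fields $w_{QQ'}(\mathsf c_O)$ along the chain. For a door or drain of index $i$, \eqref{eq:w} and \eqref{eq:drop} give
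\[
\|w_O\|\lesssim\|\psi_i\|\sum_{\ell\text{ dyadic},\ \eps_i\lesssim\ell\lesssim1}\ell^{1-\kappa}\lesssim\|\psi_i\|\,\eps_i^{-\kappa'}.
\]
By \eqref{eq:sums}, the series $\tilde u=\sum_Ow_O$ converges in norm. The partial sum ending at the $i$-th drain is mapped by $\tilde\A$ to $f_Q(\psi_{i+1})-f_{Q_0}(\psi_{i+1})$, where $\ell(Q)\sim4^{-i}$ and $Q_0$ is the cube of the basement. This tends to zero in $L^1$, again by \eqref{eq:sums}. Thus $\tilde\A\tilde u=0$, and the corresponding field $u$ lies in $\tilde W^{m,p}_{0,\A}(\Omega)$.

\item \emph{Fluxes.} Let $\pi_t$ be the vector of polynomials $(\pi_t)_i(x)=\lambda(e^{(te_1-x)\cdot X}z_i)$. Then $\int\pi_t\cdot f=\lambda(e^{tX_1}\ch(f))$, so $\tilde\A^*\pi_t=0$. The component $(\pi_t)_i$ is homogeneous of degree $b-\deg z_i$ in $x-te_1$, and has degree at most $d$ in $t$.

Let $\zeta_O$ be a standard cutoff, equal to $1$ on $B(x_O,\frac32\eps_O)$ and supported in $B(x_O,2\eps_O)$. If $O$ leads into the chamber $G$, define the polynomial
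\[
\Fl_O(w)(t)=-\int_Gw\cdot\tilde\A^*(\zeta_O\pi_t)\,dx.
\]
At $t=t_O$, the $l$-th component of $\tilde\A^*(\zeta_O\pi_t)$ is bounded by $C\eps_O^{b+a_l}$. A field $w\in C_c^\infty(\Omega)$ vanishes near a piece of hyperplane of size $\sim\eps_O$ in $B(x_O,2\eps_O)$. The H\"older and Poincar\'e inequalities on this ball therefore give
\begin{equation}\label{eq:flux}
|\Fl_O(w)(t_O)|\lesssim\eps_O^{\kappa}\,\|w\|.
\end{equation}
This extends to norm limits of such fields.

The function $\chi_G=(1-\sum_O\zeta_O)\mathbf 1_G$, summed over the openings of $G$, is smooth in $\Omega$. Pairing $\tilde\A w_O$ with $\chi_G\pi_t$ shows that $\Fl_O(\tilde u)=\Fl_O(w_O)=\mathsf c_O$.

Next let $w\in C_c^\infty(\Omega)$ satisfy $\tilde\A w=0$. Pair this equation with $\zeta_O\pi_t$, restricted to $O$ and its two chambers. This shows that the flux through $O$ can be computed on either side, with opposite signs. Pairing with $\chi_G\pi_t$ then shows that the fluxes of $w$ balance in each room.

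\item \emph{Conclusion.} Suppose that test solutions $u^\nu$ converge to $u$. Let $q^\nu_1$ be the flux of $\tilde u^\nu$ through the entrance. For $i\ge2$ let $q^\nu_i$ be its common flux through the doors at $t_{i,r}$. The flux through the $i$-th drain is then $q^\nu_i-q^\nu_{i+1}$, and $q^\nu_i=0$ for large $i$. Apply \eqref{eq:flux} to $\tilde u^\nu-\tilde u$ and recall that $\mathsf c_O(t_O)=0$ at doors and drains. We obtain the hypothesis of Lemma \ref{lem:lever} with $\delta\lesssim\|\tilde u^\nu-\tilde u\|$. Hence $q_1^\nu(s_1)\to0$. But $q^\nu_1\to\psi_1$, a contradiction.\qedhere
\end{steps}
\end{proof}

\subsection{Levers made of segments and rings}
A \emph{divergence module} is a copy of $R^n/R(\xi_1,\dots,\xi_n)$, with any shift of the grading.

\begin{proposition}\label{prop:rings}
Let $n\ge3$, $n<p\le\infty$ and $a\le m-n$. The $W^{m,p}$ approximation property fails in each of the following cases:
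\begin{enumerate}[label=\textup{Case \arabic*:},leftmargin=5em]
\item $\mm H\ne0$.
\item $\mm H=0$, and $M^{**}$ is the direct sum of a free module and of divergence modules, at least one of the latter not being contained in $M$.
\end{enumerate}
\end{proposition}

Hessians belong to Case 1. Gradients of divergence-free fields belong to Case 2.

\begin{proof}
In each case we choose integers $d\ge1$ and $S\ge2$, and use the lever with $\kappa=S-n/p$, $\kappa'=S-1$ and $D$ sufficiently large.
\begin{steps}
\item \emph{A planar set.} In the $(t,y)$-plane consider the segments
\[
K_1=[s_1+\eps_1,1]\times\{0\},\qquad K_i=[s_i+\eps_i,\,s_{i-1}-\eps_{i-1}]\times\{0\}\quad(i\ge2),
\]
and the connected comb
\[
K_0=\big([0,1]\times\{-1\}\big)\cup\big(\{0\}\times[-1,0]\big)\cup\bigcup_{i\ge2,\ r}\{t_{i,r}\}\times[-1,-\eps_i].
\]
Their union $K$ is compact. Call $(s_i,0)$ the \emph{joint} of $K_i$ and $K_{i+1}$, and call $(t_{i,r},0)$, $i\ge2$, the joints of $K_i$ and $K_0$. Put $\psi_0=0$. By \eqref{eq:joints}, $\psi_i-\psi_j$ vanishes at the joints of $K_i$ and $K_j$.

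Let $x\in K_i$ and $x'\in K_j$ with $i\ge1$, where $j=0$ or $j>i$. Then one of the following holds:
\begin{equation}\label{eq:alt}
\begin{gathered}
|x-x'|\gtrsim4^{-i};\quad\text{or}\\
|x-x'|\ge\eps_i\text{ and both points lie within }|x-x'|\text{ of a joint of }K_i\text{ and }K_j.
\end{gathered}
\end{equation}

\item \emph{The field in Case 1.} After relabeling the coordinates, $\xi_1H\ne0$. Let $d\geq1$ be maximal with $\xi_1^dH\neq0$. Take a homogeneous $\phi\in M^{**}$ with $\xi_1^d\phi\notin M$, and put $S=m-\deg\phi$. Then $\xi_1^d\phi\notin M+\xi_1^{d+1}F$. Indeed, if $\xi_1^d\phi-\xi_1^{d+1}f\in M$, then $f\in M^{**}$ because $F/M^{**}$ is torsion-free. This gives $\xi_1^{d+1}f\in M$ and so $\xi_1^d\phi\in M$, which is false.

Choose a homogeneous functional $\lambda$ that vanishes on $M+\xi_1^{d+1}F$ and has $\lambda(\xi_1^d\phi)=1$. Then $P=P^\lambda$ satisfies $\partial_1^{d+1}P=0$ and $(\phi(\partial)P)(te_1)=t^d/d!$. Hence the span of $P,\partial_1P,\dots,\partial_1^dP$ is invariant under translation along $e_1$. It contains a unique $P_i$ with $(\phi(\partial)P_i)(te_1)=\psi_i(t)$.

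Place $K$ in the $(x_1,x_2)$-plane. At a joint $te_1$ of $K_i$ and $K_j$, the difference $P_i-P_j$ is a combination of the polynomials $(\partial_1^rP)(x-te_1)$ with $r<d$. By \eqref{eq:P}, its $l$-th component vanishes there to order at least $\deg\phi+k_l+1$. So \eqref{eq:alt} gives, at both $x$ and $x'$,
\[
\frac{|\partial^\alpha(P_i-P_j)_l|}{|x-x'|^{m+k_l-|\alpha|}}\lesssim\|\psi_i\|\big(4^{Di}+\eps_i^{1-S}\big),\qquad|\alpha|\le m+k_l.
\]
The right side tends to zero as $i\to\infty$, by \eqref{eq:sums}. Theorem \ref{thm:whitney} gives $v$ with $v_l\in C_c^{m+k_l}$ and with the jets of $P_i$ on $K_i$. Then $u=\B v$ lies in $\tilde W^{m,p}_{0,\A}(\Omega)$ for $\Omega=B\setminus K$, where $B$ is a large ball. For $u'\in\tilde W^{m,p}_{0,\A}(\Omega)$, let $\Theta[u']$ be the restriction of $\phi[u']$ to the plane of $K$.

\item \emph{The field in Case 2.} Apply the generators of $M^{**}$ to $u$, as in the proof of Proposition \ref{prop:chambers}. The resulting unknown $\tilde u$ consists of divergence-free fields $w^1,\dots,w^J$ and of unconstrained scalars.

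By assumption, some homogeneous functional on $M^{**}$, of degree $a_1\le a$, vanishes on $M\supset\mm M^{**}$ but not on one of the divergence modules, say the first. Its values on the generators form a constant field $\tilde u_0$ with $w^1_0\ne0$, whose corresponding field $u$ is zero. Only its components of degree $a_1$ are nonzero. Put $d=1$ and $S=m-a_1+1$.

Use orthonormal coordinates $(\bar x,y)\in\R^{n-1}\times\R$ with the $y$-axis parallel to $w_0^1$, and put $t=|\bar x|^{n-1}-1$. Let $\hat K_i$ be the set of points with $(t,y)\in K_i$. It is connected because $n\ge3$. Let $\vartheta$ be the pullback of the volume form of $\mathbb S^{n-2}$ under $\bar x/|\bar x|$, and identify vector fields with $(n-1)$-forms. Each constant field $w_0^\mu$ can be written as
\[
w^\mu_0=c_\mu\,dt\wedge\vartheta+dy\wedge\gamma_\mu,
\]
where $\gamma_\mu$ is a constant form. Here $c_1\neq0$ and $\gamma_1=0$. The slope $\psi_i'$ is a constant, so the forms
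\[
A_i^\mu=c_\mu\psi_i(t)\,\vartheta+\psi_i'\,y\,\gamma_\mu
\]
satisfy $dA^\mu_i=\psi_i'w^\mu_0$. Moreover $A^\mu_i-A^\mu_j$ vanishes on the spheres over the joints of $K_i$ and $K_j$.

By \eqref{eq:alt}, the Whitney quotients of order $S$ for the $A_i^\mu$ are again $\lesssim\|\psi_i\|(4^{Di}+\eps_i^{1-S})$. So are the quotients of order $S-1$ for the constants $\psi_i'$. Extend these data from the sets $\hat K_i$ to forms $A^\mu\in C^S_c$ and a function $g\in C_c^{S-1}$. Define the components of $\tilde u$ of degree $a_1$ by $w^\mu=dA^\mu$, and by $g\tilde u_0$ for the unconstrained scalars. Set the other components to zero. Then $\tilde u$ has the $(S-1)$-jet of $\psi_i'\tilde u_0$ on $\hat K_i$. The corresponding $u$ is $C^m$ and has zero $m$-jet there. So $u\in\tilde W^{m,p}_{0,\A}(\Omega)$ for $\Omega=B\setminus\bigcup_i\hat K_i$.

For $u'\in\tilde W^{m,p}_{0,\A}(\Omega)$, let $\Theta[u'](t,y)$ be the flux of its field $w^1$ through the disc $\{|\bar x|^{n-1}\le1+t\}\times\{y\}$, divided by $c_1|\mathbb S^{n-2}|$. By the divergence theorem, $\partial_t\Theta$ and $\partial_y\Theta$ are, up to smooth factors, the means of the axial and radial components of $w^1$ over the boundary sphere. So $\Theta$ has one more derivative than $w^1$. Where $w^1$ is constant, $\Theta$ is an affine function of $t$ alone.

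\item \emph{Conclusion.} In both cases $\Theta$ has the following properties on a neighborhood of the rectangle $[0,1]\times[-1,0]$.
\begin{enumerate}[label=(\alph*)]
\item $\|\Theta[u']\|_{C^{S-1,1-n/p}}\lesssim\|u'\|_{W^{m,p}}$, by \ref{P2} and Morrey's inequality.
\item If $u'$ is a test solution, then near each $K_i$ the function $\Theta[u']$ is a polynomial of degree less than $S$ whose restriction to $y=0$ has degree at most $d$. This follows from \ref{P1} and from $\xi_1^{d+1}H=0$ in Case 1, and from $\mm H=0$ in Case 2.
\item The Taylor polynomial of order $S-1$ of $\Theta[u]$ at any point of $K_i$ restricts to $\psi_i$ on $y=0$. In Case 2 this follows from Stokes' theorem.
\end{enumerate}
Suppose that test solutions $u^\nu$ converge to $u$. Take the polynomial in (b) for $K_i$, subtract the one for $K_0$, and let $q_i^\nu$ be the restriction of the difference to $y=0$. The segments $K_i$ converge to the origin, which lies in $K_0$. Hence $q_i^\nu=0$ for large $i$.

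At a joint of index $i$, compare the Taylor polynomials of $\Theta[u^\nu-u]$ centered at the nearest points of the two adjacent sets. These points lie within $\eps_i$ of the joint. By (a), the two values at the joint differ by at most $C\eps_i^{S-n/p}\|u^\nu-u\|_{W^{m,p}}$. By (c) and \eqref{eq:joints}, this is the hypothesis of Lemma \ref{lem:lever} with $\delta\to0$. But (a) and (c) also give $q_1^\nu\to\psi_1$, a contradiction.\qedhere
\end{steps}
\end{proof}

\section{Proof of the main approximation theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Assume (i), and let $u\in\tilde W^{m+L,p}_{0,\A}(\Omega)$. By the Sobolev embedding, $u\in W_0^{m+L-n-1,\infty}(\Omega)$. Let $L_0\ge n$ bound the orders of $\B,\Phi,\Psi,h$, and take $L=2L_0+n+1$. Then $\Phi u$ and $hu$ belong to $W_0^{m+L_0,\infty}(\Omega)$.

By (i), the components of $\Phi u$ are closed forms of degrees $n-1$, $1$ and $0$. Those of degree $0$ vanish, since they have compact support. Proposition \ref{prop:pos} gives closed test forms $\omega^\nu\to\Phi u$ in $C^{m+L_0}$. Choose also test functions $v^\nu\to hu$ in $C^{m+L_0}$. By Lemma \ref{lem:bgg}, the test solutions $\Psi\omega^\nu+\B v^\nu$ converge to $u$ in $C^m$, and hence in $W^{m,p}$. This proves (ii).

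A diagonal argument with $p=\infty$ shows that (ii) implies (iii), and (iii) clearly implies (iv).

Finally, suppose that $E^j\neq0$ for some $2\le j\le n-2$. Take $\Omega,\omega,\Lambda$ from Proposition \ref{prop:tel} with $k=n-j$, and place $\omega$ and $\Lambda$ in one coordinate of $E^j$. The field $u=\Psi\omega$ is smooth, $\A$-free and flat on $\Omega^c$. The functional $\Lambda\circ\Phi$ is continuous for convergence in distributions and vanishes on test solutions. Since $h'\omega$ is flat on $\Omega^c$, it is a $C^1$ limit of test forms in $\Omega$, and so $\Lambda(dh'\omega)=0$. Lemma \ref{lem:bgg} now gives $\Lambda(\Phi u)=\Lambda(\omega)\ne0$. Thus (iv) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency follows by applying Proposition \ref{prop:pos} to each block. Conversely, assume the $W^{m,p}$ approximation property for some $1<p\le\infty$.
\begin{steps}
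\item \emph{Intermediate degrees.} The property implies (iv) in Theorem \ref{thm:smooth}, so $E^j=0$ for $2\le j\le n-2$. It follows that $\tilde M$ has projective dimension at most one. For $n=2$ this holds for every torsion-free module. For $n\ge3$, the second syzygy $M^{**}$ has projective dimension at most $n-2$. Moreover $\Ext^j_R(M^{**},R)=E^j$ for $1\le j\le n-2$, because $\Ext^j_R(H,R)=0$ for $j<n$.

\item \emph{Whitney arcs.} If $n\ge3$, Proposition \ref{prop:arc} gives $a\le m-n$. By \eqref{eq:a}, either $H=0$ or $m\ge n-1$.

\item \emph{Divergence blocks.} Let $0\to F_1\to F_0\to\tilde M\to0$ be a minimal graded resolution. The image of $F_0^*\to F_1^*$ lies in $\mm F_1^*$, by minimality. Its cokernel $E$ is annihilated by $\mm$, by Proposition \ref{prop:chambers}. So the image equals $\mm F_1^*$.

A graded surjection from a free module is the direct sum of a minimal free cover and a zero map. The minimal cover of $\mm F_1^*$ consists of one copy of $(\xi_1,\dots,\xi_n):R^n\to\mm$ for each generator of $F_1^*$. Dualizing, we obtain
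\[
\tilde M=D_1\oplus\dots\oplus D_J\oplus G,
\]
where the $D_\mu$ are divergence modules and $G$ is free.

If $n=2$ or $H=0$, then $M=\tilde M$. Since $M$ is generated in degree zero, so is each summand. In degree zero the map $R^N\to M$ is a linear surjection from $\R^N$ onto the span of the generators of the summands. Choosing a basis of $\R^N$ adapted to it shows that $\A$ is elementary without curl blocks. By (S2), this proves the ``only if'' part for all $p>1$ when $n=2$ or $m\le n-2$.

\item \emph{Curl blocks.} It remains to treat $n\ge3$, $m\ge n-1$ and $p>n$. Proposition \ref{prop:rings} gives $\mm H=0$ and $D_\mu\subset M$ for all $\mu$. Hence
\[
M=D_1\oplus\dots\oplus D_J\oplus M',\qquad\mm G\subset M'\subset G.
\]
In a homogeneous basis of $G$ adapted to the subspace $M'/\mm G$, the module $M'$ is a direct sum of shifted copies of $R$ and of $\mm$. The ideal $\mm$ has $n$ generators $w_l$, with relations $\xi_jw_l=\xi_lw_j$. It is therefore the module of curl-free fields. Again all summands are generated in degree zero, and $\A$ is elementary.\qedhere
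\end{steps}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forms}]
The positive cases are Proposition \ref{prop:pos}, and the intermediate degrees are covered by Proposition \ref{prop:tel}. For $k=1$, the module $M$ is $\mm$ with its generators placed in degree zero. Thus $H=\R$ and $a=-1$, and Proposition \ref{prop:arc} applies whenever $m\le n-2$.
\end{proof}

\end{document}
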